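\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\begin{document}

\title{{\bf The quartic Fermat equation in class fields and Landen's transformation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent A short proof is given of the theorem of Lynch and Morton that, when $2$ splits in an imaginary quadratic field $K$, its two prime divisors have conjugate generators $\pi, \xi$ in the Hilbert class field of $K$ with $\pi^4+\xi^4=1$. The proof includes the formula relating $\pi$ and $\xi$ through the Artin symbol, and covers all ring class fields of odd conductor. It uses one isogeny of degree $2$ between curves in Legendre normal form, together with the first main theorem of complex multiplication.
\end{abstract}

\section{Introduction.}

By a theorem of Aigner [1], the nontrivial quadratic points on the curve $x^4+y^4=1$ all come from the identity
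$$\left( \frac{1+\sqrt{-7}}{2} \right)^4 + \left( \frac{1- \sqrt{-7}}{2} \right)^4 = 1.\eqno{(1.1)}$$
The numbers in parentheses generate the two primes above $2$ in $\mathbb{Q}(\sqrt{-7})$. Lynch and Morton [8] discovered that (1.1) has a counterpart for every imaginary quadratic field in which $2$ splits. The purpose of this paper is to give a simple proof of their theorem. \medskip

Throughout, $d \equiv 7$ (mod $8$) is a positive integer, $K=\mathbb{Q}(\sqrt{-d}) \subset \mathbb{C}$, and $R_L$ is the ring of integers of a number field $L$. We write $2R_K=\wp_2\wp_2'$. The order $\textsf{R}_{-d}$ of discriminant $-d$ has odd conductor, and we denote its ring class field by $\Omega$. If $-d$ is the discriminant of $K$, then $\Omega$ is the Hilbert class field. \bigskip

\noindent {\bf Theorem 1.1.} (Lynch and Morton.) Let $\displaystyle \tau=\left(\frac{\Omega/K}{\wp_2}\right)$. There are complex conjugate numbers $\pi, \xi \in \Omega$ with the following properties. \medskip

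a) $\pi^4+\xi^4=1$ and $\displaystyle \xi=\frac{\pi^{\tau^2}+1}{\pi^{\tau^2}-1}$. \medskip

b) $\pi R_\Omega=\wp_2R_\Omega$ and $\xi R_\Omega=\wp_2'R_\Omega$. \medskip

c) $\Omega=\mathbb{Q}(\pi^4)=\mathbb{Q}(\xi^4)$. If $d>7$, no line defined over $\mathbb{Q}$ passes through $(\pi,\xi)$; in particular, $\pm\pi\pm\xi \neq 1$. \bigskip

This statement contains Theorem 1.1 of [8], along with the supplements in Sections 6 and 8 of that paper concerning odd conductors, generators of $\Omega$, and rational lines. \medskip

The proof in [8] starts from a quotient of Dedekind $\eta$-functions. It locates the solution by computing points of order $4$ on two elliptic curves and placing their coordinates in a ray class field, and it obtains b) from the prime factorization of singular quotients of the discriminant function $\Delta$. For the conjugacy and the formula involving $\tau$ it uses five explicit class equations, an action of the octahedral group, and a theorem of Deuring on the discriminant of the class equation. Morton later characterized the solutions as periodic points of an algebraic function [10], [11], taking the results of [8] as known. We know of no other proof of the complete statement. \medskip

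None of these tools is needed below. The primes $\wp_2$ and $\wp_2'$ label the points of order $2$ on the curve $\mathbb{C}/\textsf{R}_{-d}$, and so select one of its Legendre parameters, $\lambda$. In Section 2 we find that
$$\bar\lambda=1-\lambda, \qquad \lambda^\tau=\frac{-4u}{(1-u)^2}, \qquad u^2=\lambda,$$
the second equation being Landen's transformation. The solution is then
$$\xi=\frac{1}{2}(1-u)u^\tau, \qquad \pi=\bar\xi.$$
Part a) comes from applying one elementary lemma twice (Section 3). Part b) comes from following the conjugates of Landen's isogeny around an orbit of $\tau$ (Section 4), and c) is a quick consequence (Section 5). \medskip

Several of the ideas have appeared before. Auer and Top [2, Section 3] use the same isogeny to pass from squares to fourth powers for supersingular Legendre parameters. Composing the conjugates of a $2$-isogeny, and multiplying the factors by which they scale a differential, is the basis of Mestre's point-counting method [9]; see [5], and compare [7]. Morton [11] deduces the recurrence (4.1) from the results of [8], and uses cycles of $2$-isogenies of Legendre curves to show that its periodic solutions come from complex multiplication. Here the recurrence is obtained directly and used to prove b). Finally, the Fermat quartic is known to be a model of $X_0(64)$. This is visible in Elkies' equations for $X_0(4^n)$ [4], where $x \rightarrow (x+1)/(x-1)$ is the Atkin--Lehner involution of $X_0(16)$. The bare existence of points over $\Omega$ is therefore also explained by Heegner points [6]. We make no use of modular curves, or of any result mentioned in this paragraph.

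\section{The Legendre parameter and its conjugates.}

We write automorphisms as exponents, so that $x^{gh}=(x^g)^h$, and let $\sigma$ denote complex conjugation. Put $\textsf{R}=\textsf{R}_{-d}$. Since the conductor is odd, $\mathfrak{p}=\wp_2 \cap \textsf{R}$ and $\mathfrak{p}'=\wp_2' \cap \textsf{R}$ are distinct invertible ideals of index $2$ in $\textsf{R}$, interchanged by $\sigma$. The one substantial result we quote is the first main theorem of complex multiplication, in the following form [3, Lemma 9.3, Theorems 11.1 and 11.36]. \bigskip

\noindent {\bf Theorem 2.1.} The extension $\Omega/\mathbb{Q}$ is normal, and $\sigma\tau=\tau^{-1}\sigma$ on $\Omega$. Furthermore,
$$\Omega=K(j(\mathbb{C}/\textsf{R})), \qquad j(\mathbb{C}/\textsf{R})^\tau=j(\mathbb{C}/\mathfrak{p}^{-1}).$$ \smallskip

Let $E$ be any complex elliptic curve with endomorphism ring $\textsf{R}$, so that $E \cong \mathbb{C}/\mathfrak{a}$ for an invertible fractional ideal $\mathfrak{a}$. For $\alpha \in \textsf{R}$, let $[\alpha]$ be the unique endomorphism which multiplies the invariant differentials of $E$ by $\alpha$. This characterization shows that isogenies between such curves commute with $[\alpha]$, and that an automorphism $g$ of the field $\mathbb{C}$ carries $[\alpha]$ on $E$ to $[\alpha^g]$ on $E^g$. \medskip

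The subgroups of $E$ annihilated by $\mathfrak{p}$ and $\mathfrak{p}'$ are $\mathfrak{p}^{-1}\mathfrak{a}/\mathfrak{a}$ and $\mathfrak{p}'^{-1}\mathfrak{a}/\mathfrak{a}$. They are distinct and have order $2$. Let $P$ and $P'$ be their respective generators, and in any model $Y^2=(\textrm{cubic in } X)$ of $E$ set
$$\lambda(E)=\frac{X(P+P')-X(P)}{X(P')-X(P)}.$$
Since $X$ is unique up to an affine substitution, $\lambda(E)$ depends only on the isomorphism class of $E$. It is the value of $\lambda$ for which $(E,P,P')$ is isomorphic to the curve
$$E_\lambda: \quad Y^2=X(X-1)(X-\lambda)$$
with the points $(0,0)$ and $(1,0)$. An automorphism $g$ of $\mathbb{C}$ preserves the labels $P,P'$ if it is trivial on $K$, and exchanges them otherwise. Hence
$$\lambda(E^g)=\left\{ \begin{array}{ll} \lambda(E)^g, & \textrm{if } g \textrm{ is trivial on } K, \\ 1-\lambda(E)^g, & \textrm{otherwise.} \end{array} \right. \eqno{(2.1)}$$
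From now on $E=\mathbb{C}/\textsf{R}$ and $\lambda=\lambda(E)$. We identify $(E,P,P')$ with $(E_\lambda,(0,0),(1,0))$. \bigskip

\noindent {\bf Proposition 2.2.} We have $\lambda \in \Omega$, $\ \bar\lambda=1-\lambda$, and $\lambda^\tau=\lambda(E/\langle P \rangle)$. \medskip

\noindent {\it Proof.} We use (2.1) three times. If $g$ is trivial on $\Omega$, then $E^g \cong E$ by Theorem 2.1, so $\lambda^g=\lambda$. Thus $\lambda \in \Omega$. The lattice $\textsf{R}$ is stable under $\sigma$, so $E^\sigma \cong E$ and $\lambda=1-\bar\lambda$. If $g$ extends $\tau$, then $E^g \cong \mathbb{C}/\mathfrak{p}^{-1}=E/\langle P \rangle$, which gives the last formula. $\square$ \bigskip

\noindent {\bf Proposition 2.3.} There is a complex square root $u$ of $\lambda$ for which
$$\lambda^\tau=1-\left(\frac{u+1}{u-1}\right)^2=\frac{-4u}{(1-u)^2}, \eqno{(2.2)}$$
and an isogeny $\phi: E_\lambda \rightarrow E_{\lambda^\tau}$ of degree $2$, defined over $\mathbb{Q}(u)$, with
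$$\phi(1,0)=(1,0), \qquad \phi^*\left(\frac{dX}{Y}\right)=(1-u)\frac{dX}{Y}. \eqno{(2.3)}$$ \smallskip

\noindent {\it Proof.} The standard isogeny with kernel $\langle (0,0) \rangle$ (see [12, Example III.4.5]) is, up to sign,
$$X_1=\frac{(X-1)(X-\lambda)}{X}, \qquad Y_1=\left(1-\frac{\lambda}{X^2}\right)Y.$$
It satisfies $dX_1/Y_1=dX/Y$. For either square root $u$ of $\lambda$ we have $X_1+(1 \pm u)^2=(X \pm u)^2/X$, so its image is
$$E/\langle P \rangle: \quad Y_1^2=X_1\left(X_1+(1-u)^2\right)\left(X_1+(1+u)^2\right).$$
The point $P'=(1,0)$ maps to $(0,0)$, which is therefore the point of order $2$ on $E/\langle P \rangle$ annihilated by $\mathfrak{p}'$. The point of order $2$ annihilated by $\mathfrak{p}$ is one of the other two, and we choose the sign of $u$ so that it is $(-(1-u)^2,0)$. The substitution
$$X_1=(1-u)^2(X_2-1), \qquad Y_1=(1-u)^3Y_2$$
moves these two points to $(1,0)$ and $(0,0)$, respectively, and turns the curve into $E_\mu$ with $\mu=1-(1+u)^2/(1-u)^2$. Hence $\mu=\lambda(E/\langle P \rangle)=\lambda^\tau$. Since $dX_2/Y_2=(1-u)\,dX_1/Y_1$, the map $\phi(X,Y)=(X_2,Y_2)$ satisfies (2.3). $\square$

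\section{Solving the Fermat equation.}

The map $M(x)=(x+1)/(x-1)$ is an involution of the projective line, and
$$M\left(M(x)^2\right)=\frac{x^2+1}{2x}, \qquad M\left(\frac{2x}{x^2+1}\right)=-M(x)^2. \eqno{(3.1)}$$
The first identity lets us take square roots in $\Omega$ without losing track of signs. \bigskip

\noindent {\bf Lemma 3.1.} Let $\rho$ be an automorphism of $\Omega$ with $\rho^2=1$. Suppose that $x \in \mathbb{C}$ satisfies
$$x^4 \neq 0,1, \qquad x^2 \in \Omega, \qquad (x^2)^\rho=M(x)^2.$$
Then $x \in \Omega$ and $x^\rho=M(x)$. \medskip

\noindent {\it Proof.} Put $y=M(x)$, so that $x=M(y)$. The automorphism $\rho$ interchanges $x^2$ and $y^2$, so neither of them is $0$ or $\pm 1$. By (3.1),
$$x=\frac{x^2+1}{2M(y^2)}, \qquad y=\frac{y^2+1}{2M(x^2)}.$$
The right sides lie in $\Omega$ and are interchanged by $\rho$. $\square$ \bigskip

By Theorem 2.1, both $\sigma\tau$ and $\sigma\tau^2$ are involutions. Also $\lambda \neq 0, \pm 1$, since its real part is $1/2$. Proposition 2.2 and (2.2) give
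$$(u^2)^{\sigma\tau}=1-\lambda^\tau=M(u)^2,$$
and the lemma shows that
$$u \in \Omega, \qquad u^{\sigma\tau}=M(u). \eqno{(3.2)}$$
We may therefore define elements of $\Omega$ by
$$\xi=\frac{1}{2}(1-u)u^\tau, \qquad \pi=\xi^\sigma.$$
By (2.2) we have $\xi^2=\frac{1}{4}(1-u)^2\lambda^\tau=-u$. Thus
$$u=-\xi^2, \qquad \lambda=\xi^4, \qquad u^\tau=\frac{2\xi}{\xi^2+1}, \eqno{(3.3)}$$
and $\pi^4+\xi^4=\bar\lambda+\lambda=1$. From (3.2), (3.3) and the second identity in (3.1) we get
$$(\xi^2)^{\sigma\tau^2}=-M(u)^\tau=-M(u^\tau)=M(\xi)^2.$$
A second application of the lemma gives $\xi^{\sigma\tau^2}=M(\xi)$. This says that $\pi^{\tau^2}=M(\xi)$, or $\xi=M(\pi^{\tau^2})$. We have proved part a) of Theorem 1.1: \bigskip

\noindent {\bf Proposition 3.2.} The complex conjugates $\pi,\xi \in \Omega$ satisfy
$$\pi^4+\xi^4=1, \qquad \xi=\frac{\pi^{\tau^2}+1}{\pi^{\tau^2}-1}.$$

\section{The ideals generated by $\pi$ and $\xi$.}

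Let $m$ be the order of $\tau$ and set $\xi_n=\xi^{\tau^n}$, so that $\xi_{n+m}=\xi_n$. Applying $\tau^n$ to (3.3) yields the recurrence
$$\xi_n+\frac{1}{\xi_n}=\frac{-2}{\xi_{n+1}^2}. \eqno{(4.1)}$$ \smallskip

\noindent {\bf Lemma 4.1.} The numbers $\xi_n$ all generate the same fractional ideal of $R_\Omega$. \medskip

\noindent {\it Proof.} Let $v$ be the valuation at a prime ideal of $R_\Omega$, and put $a_n=v(\xi_n)$ and $e=v(2) \ge 0$. We must show that the periodic sequence $a_n$ is constant, and may assume that it is not identically zero. Whenever $a_n \neq 0$, the left side of (4.1) has valuation $-|a_n|$, so
$$2a_{n+1}=e+|a_n|>0.$$
By induction and periodicity every $a_n$ is positive. Hence $a_{n+1}-e=(a_n-e)/2$ for all $n$, and periodicity forces $a_n=e$. $\square$ \bigskip

\noindent {\bf Proposition 4.2.} We have $\xi R_\Omega=\wp_2'R_\Omega$ and $\pi R_\Omega=\wp_2R_\Omega$. \medskip

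\noindent {\it Proof.} The isogeny $\phi$ is defined over $\Omega$, by (3.2). Its conjugates $\phi, \phi^\tau, \dots, \phi^{\tau^{m-1}}$ form a closed chain
$$E_\lambda \longrightarrow E_{\lambda^\tau} \longrightarrow \cdots \longrightarrow E_{\lambda^{\tau^m}}=E_\lambda,$$
whose composite is an endomorphism $[\alpha]$ of degree $\alpha\bar\alpha=2^m$. By (2.3) it fixes $P'=(1,0)$. As $\mathfrak{p}'=\wp_2' \cap \textsf{R}$ annihilates $P'$, we have $\alpha \notin \wp_2'$, and consequently $\alpha R_K=\wp_2^m$. \medskip

On the other hand, $\phi^{\tau^n}$ multiplies $dX/Y$ by $1-u^{\tau^n}=1+\xi_n^2$. Therefore (4.1) gives
$$\alpha=\prod_{n=0}^{m-1}(1+\xi_n^2)=\prod_{n=0}^{m-1}\frac{-2\xi_n}{\xi_{n+1}^2}=\frac{(-2)^m}{\xi_0\xi_1\cdots\xi_{m-1}}.$$
By Lemma 4.1, it follows that $(\xi R_\Omega)^m=(2^m/\alpha)R_\Omega=(\wp_2'R_\Omega)^m$. Unique factorization of ideals gives the first assertion, and complex conjugation gives the second. $\square$ \bigskip

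This is part b) of Theorem 1.1. In particular, $\pi$ and $\xi$ are algebraic integers.

\section{Nontriviality of the solution.}

\noindent {\bf Proposition 5.1.} Each of $\pi^4$ and $\xi^4$ generates $\Omega$ over $\mathbb{Q}$. If $d>7$, then $[\Omega:\mathbb{Q}]>2$. \medskip

\noindent {\it Proof.} An automorphism of $\Omega$ fixing $\xi^4=\lambda$ preserves the ideal $\wp_2'R_\Omega$, so it is trivial on $K$. It also fixes $j(E_\lambda) \in \mathbb{Q}(\lambda)$, so it is the identity by Theorem 2.1. Thus $\Omega=\mathbb{Q}(\xi^4)=\mathbb{Q}(\pi^4)$. A generator of $\mathfrak{p}$ in $\textsf{R}$ would have norm $2$ and give an integral solution of $a^2+db^2=8$. There is none when $d>7$, so the class number $[\Omega:K]$ of $\textsf{R}$ is then greater than $1$. $\square$ \bigskip

\noindent {\bf Proposition 5.2.} If $(\pi,\xi)$ lies on a line defined over $\mathbb{Q}$, then $d=7$. \medskip

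\noindent {\it Proof.} Let $a\pi+b\xi=c$, with $a,b,c \in \mathbb{Q}$ and $(a,b) \neq (0,0)$. Subtracting the complex conjugate equation gives $(a-b)(\pi-\xi)=0$. Since $\pi \neq \xi$, we have $a=b$, and so $s=\pi+\xi \in \mathbb{Z}$. By Proposition 4.2, $\varepsilon=\pi\xi/2$ is a unit, and the Fermat equation becomes
$$\varepsilon^2-s^2\varepsilon+\frac{s^4-1}{8}=0.$$
If $\varepsilon$ were irrational, its norm $(s^4-1)/8$ would be $\pm 1$, making $s^4$ equal to $9$ or $-7$. Hence $\varepsilon$ is rational and $\xi$ has degree at most $2$. Proposition 5.1 now gives $d=7$. $\square$ \bigskip

These two propositions are part c), and the proof of Theorem 1.1 is complete.

\section{Examples.}

For $d=7$ we have $\tau=1$, and (4.1) reduces to
$$\xi^3+\xi+2=(\xi+1)(\xi^2-\xi+2)=0.$$
Since $\xi^4 \neq 1$, this gives $\xi=(1 \pm \sqrt{-7})/2$, the solution (1.1). \medskip

For $d=15$ we have $\tau^2=1$, so part a) says that $(\pi-1)(\xi-1)=2$. In terms of $t=(\pi-1)+(\xi-1)$, the Fermat equation is
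$$(t+1)(t+3)(t^2-5)=0.$$
By part c) the number $t$ is irrational. Thus $\pi-1$ and $\xi-1$ are the roots of $x^2 \mp \sqrt{5}\,x+2$, and we recover the first example of [8] together with its conjugate:
$$\left(1+\frac{\pm\sqrt{5}+\sqrt{-3}}{2}\right)^4+\left(1+\frac{\pm\sqrt{5}-\sqrt{-3}}{2}\right)^4=1.$$

\section{References.}

\noindent [1] A. Aigner, \"Uber die M\"oglichkeit von $x^4+y^4=z^4$ in quadratischen K\"orpern, Jahresber. Deutsch. Math.-Verein. 43 (1934), 226-229. \medskip

\noindent [2] R. Auer and J. Top, Legendre elliptic curves over finite fields, J. Number Theory 95 (2002), 303-312; arXiv:math/0106273. \medskip

\noindent [3] D.A. Cox, {\it Primes of the Form $x^2+ny^2$}, John Wiley and Sons, 1989. \medskip

\noindent [4] N.D. Elkies, Explicit modular towers, in: {\it Proceedings of the 35th Annual Allerton Conference on Communication, Control and Computing} (1997); arXiv:math/0103107. \medskip

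\noindent [5] P. Gaudry, A comparison and a combination of SST and AGM algorithms for counting points of elliptic curves in characteristic 2, in: {\it Advances in Cryptology, ASIACRYPT 2002}, Lecture Notes in Computer Science 2501, Springer, 2002. \medskip

\noindent [6] B. Gross, Heegner points on $X_0(N)$, in: {\it Modular Forms}, R.A. Rankin, ed., Ellis Horwood, Chichester, 1984, 87-105. \medskip

\noindent [7] J.J. Le\'on and V. Mu\~noz, A recurrence characterization of supersingular Legendre curves and a product-trace identity for 2-isogeny cycles, arXiv:2611.36130, preprint, 2026. \medskip

\noindent [8] R. Lynch and P. Morton, The quartic Fermat equation in Hilbert class fields of imaginary quadratic fields, Int. J. Number Theory 11 (2015), 1961-2017; arXiv:1410.3008. \medskip

\noindent [9] J.-F. Mestre, Lettre adress\'ee \`a Gaudry et Harley, December 2000. \medskip

\noindent [10] P. Morton, Solutions of diophantine equations as periodic points of $p$-adic algebraic functions, I, New York J. Math. 22 (2016), 715-740. \medskip

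\noindent [11] P. Morton, Periodic points of algebraic functions and Deuring's class number formula, Ramanujan J. 50 (2019), 323-354; arXiv:1712.03875. \medskip

\noindent [12] J.H. Silverman, {\it The Arithmetic of Elliptic Curves}, 2nd edition, Graduate Texts in Mathematics 106, Springer, New York, 2009.

\end{document}
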